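\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{ex}[lem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[$q$-traces determine almost all conjugacy classes]{The $q$-deformed trace determines almost every conjugacy class of the modular group up to symmetry}
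\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{$q$-analogues, modular group, quadratic irrationals, Jones polynomial, $3$-braids, random matrix products}

\begin{abstract}
We prove that the trace in the $q$-deformed modular group determines a hyperbolic conjugacy class, up to inversion and conjugation in $\PGL(2,\Z)$, for all but an exponentially small proportion of the classes of a given length. It follows that almost every real quadratic irrational is determined, up to the corresponding symmetries, by the polynomial under the radical in its $q$-deformation. It also follows that reversal and Birman's duality account, generically, for all coincidences between Jones polynomials of closed $3$-braids. The main step is a localization property of the zeros of the traces near $q=1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The $q$-deformed real numbers of Morier-Genoud and Ovsienko \cite{MGO1,MGO2} are governed by the matrices
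$$
R_q=\begin{pmatrix}q&1\\0&1\end{pmatrix},\qquad
L_q=\begin{pmatrix}q&0\\q&1\end{pmatrix},
$$
which generate, modulo scalars, a copy of $\PSL(2,\Z)$. Leclere and Morier-Genoud \cite{LMG} showed that the traces in this group are, up to a factor $\pm q^N$, palindromic polynomials with positive coefficients. They also expressed the $q$-deformation $[x]_q$ of a quadratic irrational in terms of such a trace.

The integer trace is a very weak invariant of a conjugacy class, and its defect is measured by class numbers of indefinite quadratic forms. This suggests two questions.

(1) How much of a conjugacy class does the $q$-trace remember?

(2) How many classes of $q$-deformed quadratic irrationals share a discriminant, or a quadratic field?

Let $W_n$ be the set of the $2^n$ words of length $n$ in the letters $R,L$. For $w\in W_n$ let $M_w$ be the corresponding product of the matrices $R_q,L_q$, and put $T_w=\Tr M_w$. The hyperbolic conjugacy classes of $\PSL(2,\Z)$ correspond to the words containing both letters, taken up to rotation. We write $w\sim w'$ if $w'$ is obtained from $w$ by rotation, reversal and exchange of the two letters. For conjugacy classes this means equality up to inversion and conjugation in $\PGL(2,\Z)$. Equivalent words have the same trace. Our answer to question (1) is that the converse almost always holds.

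\begin{thm}\label{main}
There is $c>0$ such that, for large $n$, all but at most $2^{(1-c)n}$ words $w\in W_n$ have the following property: every word $w'$ with $T_{w'}=T_w$ satisfies $w'\sim w$. In particular, the number of distinct polynomials $T_w$ of degree $n$ is
$$
\frac{2^n}{4n}+O\big(2^{(1-c)n}\big).
$$
\end{thm}

The exceptions can be exponentially numerous (Example \ref{exc}), so only the value of $c$ can be improved. We do not compute $c$. By contrast, the integers $T_w(1)$ take only $O(1.62^n)$ values.

We turn to question (2). A real quadratic irrational $x$ is the attracting fixed point of a unique primitive element of $\PSL(2,\Z)$. We call the word $w$ of this element the \emph{period} of $x$, and $n=|w|$ the \emph{length} of $x$. If $(c_1,\dots,c_k)$ is the minimal period of the negative continued fraction of $x$, then $n=\sum(c_i-1)$. There are asymptotically $2^n/n$ orbits of $\PSL(2,\Z)$ of length $n$. By \cite{LMG}, the series $[x]_q$ generates the field $\C(q,\sqrt{\Pc_x})$, where
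$$
\Pc_x=T_w^2-4q^n .
$$
Let $\bar x$ be the Galois conjugate of $x$. We write $y\sim x$ if $y$ lies in the $\PSL(2,\Z)$-orbit of one of the numbers $\pm x,\pm\bar x$. In that case $\Pc_y=\Pc_x$.

\begin{thm}\label{quad}
For all but an exponentially small proportion of the orbits $x$ of length $n$, and for every real quadratic irrational $y$, the following hold.
\begin{itemize}
\item[(i)] If $\Pc_y=\Pc_x$, then $y\sim x$.
\item[(ii)] If $y$ has length less than $2n$ and $[y]_q\in\C(q,[x]_q)$, then $y\sim x$.
\end{itemize}
In particular, if $x$ and $y$ are both non-exceptional, of any lengths, then $[x]_q$ and $[y]_q$ generate the same field only when $y\sim x$.
\end{thm}

Thus, modulo the obvious symmetries, the class number of a $q$-deformed discriminant is almost always one.

Theorem \ref{main} also applies to knots. Let $\beta_w$ be the $3$-braid obtained from $w$ by $R\mapsto\sigma_1$, $L\mapsto\sigma_2^{-1}$, and let $\Delta^2=(\sigma_1\sigma_2)^3$. Every pseudo-Anosov $3$-braid is conjugate to some $\Delta^{2d}\beta_w$, see \cite{Mur}. Birman \cite{Bir} found that the Jones polynomial does not classify closed $3$-braids. In particular, if $\beta$ has exponent sum $6r$, then $\beta$ and its \emph{Birman dual} $\Delta^{4r}\beta^{-1}$ have the same polynomial. Reversing a braid word, which reverses the orientation of the closure, also preserves it.

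\begin{thm}\label{jones}
For all but an exponentially small proportion of the words $w\in W_n$, and for all $d\in\Z$, the following holds for $\beta=\Delta^{2d}\beta_w$. If the closure of a $3$-braid $\beta'$ has the same Jones polynomial as the closure of $\beta$, then, up to conjugation and reversal, $\beta'$ is $\beta$ or the Birman dual of $\beta$.
\end{thm}

Let us compare with earlier work. Injectivity results for $q$-deformed matrices are known for the thin family of Christoffel words \cite{LLS}. Coincidences between denominators of $q$-rationals are studied in \cite{KMRWY}. Datta \cite{Dat} relates class numbers to special values of the polynomials of closed $3$-braids, and Emmes \cite{Emm} shows that on these links the Jones polynomial is as strong as the HOMFLYPT polynomial. Among all prime alternating links the situation is opposite to Theorem \ref{jones}: the Jones polynomial detects an exponentially small proportion of them \cite{KLTVZ}. Words with the same trace in \emph{all} representations into $\SL(2)$ have been studied since Horowitz \cite{Hor}, see also \cite{GR}. Here only one curve of representations is available, namely the character variety of the modular group, as in \cite{Sim}. To our knowledge, no generic injectivity theorem was known for the polynomials $T_w$.

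The paper is organized as follows.

Section \ref{sectrace} reduces Theorem \ref{main} to three lemmas and proves the two algebraic ones.

Section \ref{seczeros} proves the remaining lemma. We show that suitable zeros of $T_w$ are attached to definite positions in $w$, and that such a zero nearly determines the letters on one side of its position from the letters on the other side. The picture is borrowed from one-dimensional Anderson localization, in particular from multiscale analysis \cite{FS} and from the cancellation in matrix products described in \cite{GK}. For the global distribution of zeros of such random polynomials see \cite{DD,DT}.

Section \ref{secappl} contains the proofs of Theorems \ref{quad} and \ref{jones}, and examples.

\section{$q$-deformed matrices and their traces}\label{sectrace}

\subsection{Words and symmetries}
For $w\in W_n$ one has $\det M_w=q^n$. The polynomial $T_w$ has non-negative coefficients and constant term $1$, and $T_w(q)=q^nT_w(q^{-1})$, see \cite{LMG}. In particular it determines $n$. Distinct words give non-proportional matrices, since this is already true at $q=1$.

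Let $\bar w$ be the word $w$ with its letters exchanged, and let $w^*$ be the reverse of $\bar w$. Checking on the two letters gives
\begin{equation}\label{sym}
JM_wJ^{-1}=M_{\bar w},\qquad DM_w^{\mathsf T}D^{-1}=M_{w^*},\qquad
J=\begin{pmatrix}q-1&1\\q&1-q\end{pmatrix},\quad D=\begin{pmatrix}1&0\\0&q\end{pmatrix}.
\end{equation}
(For symmetries of this kind see \cite{Jou}.) Hence $w\sim w'$ implies $T_w=T_{w'}$.

\subsection{Traces of generic words (proof of Theorem \ref{main})}
In the following definition $n$ runs through an infinite set of integers, which we are always free to replace by an infinite subset.

\begin{defn}
A \emph{large matching} is a sequence of sets $\Cc_n\subset W_n\times W_n$ of cardinality $2^{n-o(n)}$, on which both projections are injective, and such that $T_w=T_{w'}$ and $w\not\sim w'$ for all $(w,w')\in\Cc_n$.

Write $w=xy$ and $w'=x'y'$ with $|x|=|x'|=2\lfloor n/4\rfloor$. The matching is \emph{split} if at most $2^{n/2+o(n)}$ pairs $(x,x')$ and at most $2^{n/2+o(n)}$ pairs $(y,y')$ occur. It is \emph{linear} if for each $n$ there is $G\in\GL(2,\Q(q))$ such that $M_{w'}=GM_wG^{-1}$ for all $(w,w')\in\Cc_n$.
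\end{defn}

\begin{lem}\label{split}
If a large matching exists, then a split one exists.
\end{lem}

\begin{lem}\label{linear}
If a split large matching exists, then a linear one exists.
\end{lem}

\begin{lem}\label{rigid}
There is no linear large matching.
\end{lem}

These lemmas are proved in \S\ref{pfsplit}, \S\ref{pflinear} and \S\ref{pfrigid} respectively.

Suppose that the first assertion of Theorem \ref{main} fails. Then, for infinitely many $n$, there are $2^{n-o(n)}$ exceptional words. An equivalence class has at most $4n$ elements, so there are $2^{n-o(n)}$ exceptional classes. Choose one word in each, and permute cyclically the chosen words that have a given trace. This permutation has no fixed point, and its graph is a large matching. This contradicts the three lemmas.

Each non-trivial symmetry fixes at most $2^{n/2+1}$ words. So $W_n$ has $2^n/(4n)+O(2^{n/2})$ classes, and the second assertion follows. \qed

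\subsection{Proof of Lemma \ref{linear}}\label{pflinear}
Put $K=\Q(q)$. We begin with an instance of the standard ``escape from subvarieties'' argument, cf.\ \cite{EMO}.

\begin{lem}\label{escape}
There is $c>0$ such that, for large $t$, every non-zero homogeneous polynomial of degree at most $2$ on $\mathrm{Mat}_2(K)$ vanishes at $M_v$ for at most $2^{(1-c)t}$ words $v\in W_t$.
\end{lem}

\begin{proof}
Let $Z$ be an irreducible closed subvariety of $\PGL(2,\bar K)\subset\mathbb P^3$ of dimension at most $2$. We show by induction on the dimension that $\Pr(M_v\in Z)$ is exponentially small, uniformly for $Z$ of bounded degree. This is clear for a point.

Write $v=v_1v_2$ with $|v_1|=\lfloor t/2\rfloor$, and let $v_1'$ be an independent copy of $v_1$. By the Cauchy--Schwarz inequality,
$$
\Pr(M_v\in Z)^2\le\Pr\big(M_{v_2}\in M_{v_1}^{-1}Z\cap M_{v_1'}^{-1}Z\big).
$$
If the two translates differ, B\'ezout's theorem and the induction hypothesis apply to their intersection. Otherwise $M_{v_1'}M_{v_1}^{-1}$ stabilizes $Z$. The stabilizer is a proper algebraic subgroup, hence virtually solvable. A virtually solvable subgroup of $\PSL(2,\Z)=\Z/2*\Z/3$ has a cyclic subgroup of index at most $2$, so it contains $O(t)$ elements of word length at most $t$, with an absolute constant. The second case therefore has probability $O(t2^{-t/2})$.
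\end{proof}

Regard a split large matching as a bipartite graph. The left vertices are the pairs $(x,x')$, the right vertices are the pairs $(y,y')$, and there are $2^{n-o(n)}$ edges. Identify the vertices with the vectors $(M_x,M_{x'})$ and $(M_y,M_{y'})$ of $\mathrm{Mat}_2(K)^2$. Adjacent vertices are orthogonal for the non-degenerate form
$$
\langle(X,X'),(Y,Y')\rangle=\Tr XY-\Tr X'Y'.
$$
We look for one subspace that explains many of these incidences (compare \cite{AS}). Delete the left vertices of degree less than half the average. There remain $2^{n/2-o(n)}$ left vertices, each of degree at least $2^{n/2-o(n)}$. Let $k$ be the least integer such that, along some subsequence, there are subspaces $V$ of dimension $k$ containing $2^{n/2-o(n)}$ of them. By minimality there is $c>0$ such that, for large $n$, every subspace of smaller dimension contains at most $2^{(1/2-c)n}$ of them.

If a right vertex is not in $V^\perp$, its neighbours in $V$ lie in a proper subspace of $V$. Such vertices account for at most $2^{(1-c)n+o(n)}$ of the edges leaving $V$. Hence $2^{n-o(n)}$ edges join $V$ to $V^\perp$. We keep only these.

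An edge is determined by $w$, and also by $w'$. So each of the words $x,x',y,y'$ takes $2^{n/2-o(n)}$ values. By Lemma \ref{escape}, both $V$ and $V^\perp$ project onto both factors $\mathrm{Mat}_2(K)$. Thus they have dimension $4$, and $V$ is the graph of a linear bijection $\phi$. The quadratic form $\det\phi(X)-\det X$ vanishes at all our matrices $M_x$, so it is zero, again by Lemma \ref{escape}.

By the theorem of Frobenius and Dieudonn\'e \cite{Die}, a linear bijection of $\mathrm{Mat}_2(K)$ preserving the determinant has the form $X\mapsto GXH$ or $X\mapsto GX^{\mathsf T}H$, with $G,H\in\GL(2,K)$. In the first case $V^\perp$ is given by $Y'=H^{-1}YG^{-1}$, so that $M_{w'}=GM_wG^{-1}$. In the second case it is given by $Y'=H^{-1}Y^{\mathsf T}G^{-1}$, so that $M_{w'}=GM_{yx}^{\mathsf T}G^{-1}$. We then replace $w$ by the equivalent word $(yx)^*$ and use \eqref{sym}. \qed

\subsection{Proof of Lemma \ref{rigid}}\label{pfrigid}
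We use the $q$-adic contraction that underlies the definition of the $q$-reals in \cite{MGO2}. Let $\Oc=\Q[[q]]$. The maps $R_q(z)=qz+1$ and $L_q(z)=qz/(qz+1)$ send $\Oc$ bijectively onto $1+q\Oc$ and $q\Oc$, and their derivatives lie in $q+q^2\Oc$. Thus $B_v=M_v(\Oc)$ is a ball, that is, a coset of $q^{|v|}\Oc$. For distinct words $v,\tilde v$ of equal length, the difference between a point of $B_v$ and a point of $B_{\tilde v}$ has valuation equal to the length of the longest common prefix. The attracting fixed point $z_w$ of $M_w$ lies in $B_w$. In a linear matching one has $G(z_w)=z_{w'}$.

\medskip\noindent
\textbf{Step 1.} We normalize $G$. Choose $k=o(n)$ with $2^{n-k}\le|\Cc_n|/2$. At most one of the balls $B_u$, $u\in W_k$, contains the pole of $G$. Passing to a large submatching, we may assume that all the words $w$ have a prefix whose ball avoids the pole.

Let $u$ be the longest common prefix of the words $w$, and $u'$ that of the words $w'$. Then $B_u$ is the smallest ball containing the points $z_w$, and $B_{u'}$ is the smallest ball containing the points $z_{w'}$. A M\"obius map sends a ball avoiding its pole onto a ball, multiplying distances by a constant. Hence $G(B_u)=B_{u'}$. Replace $w=uv$ by $vu$, $w'=u'v'$ by $v'u'$, and $G$ by $M_{u'}^{-1}GM_u$. Now $G(\Oc)=\Oc$, and both letters occur as the first letter of some $w$.

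Every M\"obius bijection of $\Oc$ has the form
\begin{equation}\label{mob}
z\mapsto\frac{\alpha z+\beta}{\kappa z+1},\qquad \alpha\in\Oc^\times,\quad\beta\in\Oc,\quad\kappa\in q\Oc .
\end{equation}
The reduction of $G$ modulo $q$ is therefore affine. It permutes $\{0,1\}$, so it is $z$ or $1-z$. In the second case replace $G$ by $JG$ and exchange the letters in $w'$. We may thus assume $G(z)\equiv z \pmod q$.

\medskip\noindent
\textbf{Step 2.} Concatenating two pairs of the matching gives $2^{2n-o(n)}$ words $a\in W_{2n}$, each with a partner $a'$ such that $G(B_a)=B_{a'}$. Call $k$ a \emph{mismatch} if $a_k\ne a'_k$. Since $w\neq w'$, there is always a mismatch $k\le n$.

Since $G$ is an isometry of $\Oc$, it maps $B_{a_1\cdots a_k}$ onto $B_{a'_1\cdots a'_k}$. So the prefix $a_1\cdots a_k$ determines $a_1'\cdots a_k'$, and also the map
$$
G_k=M_{a'_1\cdots a'_k}^{-1}\,G\,M_{a_1\cdots a_k}.
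$$
This map has the form \eqref{mob}, with coefficients $\alpha_k\equiv1\pmod q$, $\beta_k$, $\kappa_k$. We record two facts.

(a) \emph{The prefix $a_1\cdots a_k$ determines whether $k+1$ is a mismatch, and if it is, determines $a_{k+1}$.} Indeed, put $e(R)=1$ and $e(L)=0$. Then $\beta_k\equiv e(a'_{k+1})-e(a_{k+1})\pmod q$.

(b) \emph{Given a prefix ending with a mismatch $k$, at most $2^{(j+3)/2}$ words $v\in W_j$ can follow it without a mismatch.} Compare the ratios of the bottom entries in $M_{a'_k}G_k=G_{k-1}M_{a_k}$. This gives $\kappa_k\equiv q\big(e(a'_k)-e(a_k)\big)\pmod{q^2}$, so $\kappa_k$ has valuation exactly $1$. If $v$ follows in both $a$ and $a'$, then $G_k(B_v)=B_v$. Hence $z=M_v(0)$ satisfies
$$
\kappa_kz^2+(1-\alpha_k)z-\beta_k\equiv0\pmod{q^j}.
$$
So the difference between $z$ and one of the two roots of this polynomial, taken in an algebraic closure, has valuation at least $(j-1)/2$. Words $v$ attached to the same root have a common prefix of length at least $(j-1)/2$. This proves (b).

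\medskip\noindent
\textbf{Step 3.} Fix a small $\delta>0$. By (a), at most $2^{2n-\delta n}$ of the words $a$ have $\delta n$ or more mismatches. To count the others, choose the positions of the mismatches and the letters before the first one, and then apply (a) and (b). Their number is at most
$$
2^{3n/2+3\delta n/2}\sum_{k<\delta n}\binom{2n}{k}.
$$
For small $\delta$ both bounds are exponentially smaller than $2^{2n}$, a contradiction. \qed

\section{Zeros of the traces near $q=1$}\label{seczeros}

In this section $q$ is a complex number close to $1$, and
$$
A_w(q)=q^{-|w|/2}M_w(q)\in\SL(2,\C),\qquad \tau_w=\Tr A_w .
$$
We use Hermitian norms and operator norms, so that $\|A^{-1}\|=\|A\|\ge1$ on $\SL(2,\C)$. A prime on a function of $q$ denotes the derivative. Random words are uniformly distributed.

\subsection{Random products}
We need two classical facts on products of independent matrices, which apply because $R$ and $L$ generate the strongly irreducible, non-compact group $\SL(2,\Z)$; see \cite[Part A, Chapters I--III]{BL}. First, there is $\gamma>0$ such that $t^{-1}\log\|A_v(1)\|\to\gamma$ in probability and in mean, for random $v\in W_t$. Second, $t^{-1}\E\log\|A_v(1)\eta\|\to\gamma$ uniformly in the real unit vector $\eta$. Taking real and imaginary parts extends this to complex $\eta$. Note that $\gamma\le\log\frac{1+\sqrt5}2<\frac12$.

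Fix $0<\eps<\gamma/1000$. Constants $c,C>0$ may depend on $\eps$ and may change from line to line. \emph{Constants implied by $O(\cdot)$ are absolute}, the length being large in terms of $\eps$.

Let $m$ be a large integer. Cut a word $v$ into consecutive blocks $v_j$ of length $m$, the last one possibly shorter, and put
$$
\omega(v)=\prod_j2\|A_{v_j}(1)\| .
$$
Let $U$ be a disc centred at $1$, so small that for $q\in U$ and $|v|\le m$, replacing $A_v(1)$ by $A_v(q)$ changes the norm of the image of any row or column vector by a factor at most $2$. Then $\|A_v(q)\|\le\omega(v)$ for all words $v$ and all $q\in U$. A word $w$ is \emph{tame} if
$$
\omega(v)\le e^{\gamma|v|+\eps|w|}
$$
for every factor $v$ of every rotation of $w$.

\begin{lem}\label{ld}
If $m$ is large enough, the following hold uniformly in $q\in U$, in the unit row vector $\xi$ and in the unit column vector $\eta$.
\begin{itemize}
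\item[(i)] For large $t$, a word of $W_t$ is tame with probability at least $1-e^{-ct}$.
\item[(ii)] For all $t\ge0$ one has $\sum_{v\in W_t}\big(\omega(v)\|\xi A_v(q)\|\big)^{-5}\le Ce^{\eps t}$, and likewise with $\|A_v(q)\eta\|$.
\item[(iii)] For large $t$, a word $v\in W_t$ satisfies $|\xi A_v(q)\eta|\ge e^{(\gamma-\eps)t}$ with probability at least $1-e^{-ct}$.
\end{itemize}
\end{lem}

\begin{proof}
Put $\delta=\eps/10$. We prove (i) and (ii) with $\delta$ in place of $\eps$. For large $m$ and random $v\in W_m$ one has $\E\log\omega(v)\le(\gamma+\delta/2)m$ and $\E\log\|A_v(q)\eta\|\ge(\gamma-\delta/2)m$. Hoeffding's inequality and a union bound over the factors give (i). Azuma's inequality, applied block by block from the right, gives for large $t$
\begin{equation}\label{vect}
\Pr\big(\|A_v(q)\eta\|<e^{(\gamma-\delta)t}\big)\le e^{-ct},\qquad v\in W_t.
\end{equation}

(ii) Let $1\le k\le m$. Group the matrices $A=A_v(1)$, $v\in W_k$, according to the integers $0\le a\le k$ and $b\ge0$ such that
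$$
2^a\le\|A\|<2^{a+1},\qquad 2^b\le\|A\|\,\|\xi A\|<2^{b+1}.
$$
Let $Q\in\mathrm{SU}(2)$ have first row $\xi$. The rows of $QA$ have norms at most $2^{b+1-a}$ and $2^{a+1}$. So for $A,\tilde A$ in the same group, the integer matrix $A^{-1}\tilde A=(QA)^{-1}Q\tilde A$ has entries of modulus at most $2^{b+3}$. The group thus has $O(2^{4b})$ elements, and $\sum(\|A\|\,\|\xi A\|)^{-5}=O(m)$. By the choice of $U$, the sum in (ii) is $O(m)$ for $t\le m$. Summing over one block at a time bounds it by $O(m)^{\lceil t/m\rceil}$ in general, which suffices for large $m$. The argument for columns is symmetric.

(iii) Write $v=v_1v_2$ with $|v_1|=s=\lceil\delta t\rceil$, and condition on $v_2$. Put $A=A_{v_1}(q)$, and let $\zeta$ be the unit vector obtained by normalizing $A_{v_2}(q)\eta$. Outside an event of exponentially small probability,
$$
\|A_{v_2}(q)\eta\|\ge e^{(\gamma-\delta)(t-s)},\quad \|A\zeta\|\ge e^{(\gamma-\delta)s},\quad \omega(v_1)\le e^{(\gamma+\delta)s},\quad \omega(v_1)\|\xi A\|\ge e^{s/10}.
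$$
The first three inequalities come from \eqref{vect} and (i). The last comes from (ii), since $\frac12+\delta<\log2$. They imply $\|\xi A\|\,\|A\zeta\|\ge2$ for large $t$. On the other hand,
$$
\|\xi A\|\,\|A\zeta\|=\|A\zeta\xi A\|\le1+\|A\|\,|\xi A\zeta| .
$$
Indeed, after special unitary changes of bases $\xi$ and $\zeta$ are first basis vectors, and then $A\zeta\xi A=(\xi A\zeta)A-\mathrm{diag}(0,1)$. Hence $|\xi A\zeta|\ge e^{-(\gamma+\delta)s}$, and $|\xi A_v(q)\eta|\ge e^{(\gamma-\delta)t-2\gamma s}\ge e^{(\gamma-\eps)t}$.
\end{proof}

We fix $m$, and impose one more condition on $U$. Let $u=RLu_0$, where $u_0$ is a long word with $|u_0|^{-1}\log\|A_{u_0}(1)\|$ close to $\gamma$. The matrix $A_u(1)$ has positive entries, and its trace is comparable to $\|A_{u_0}(1)\|$. By the Perron--Frobenius theorem we can fix $u$ and shrink $U$ so that, on a neighbourhood of $\overline U$,
\begin{equation}\label{seed}
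A_u^j=\mu^j\Pi+\mu^{-j}(\Id-\Pi),\qquad e^{(\gamma-\eps)|u|}\le|\mu|\le e^{(\gamma+\eps)|u|},\qquad \Pi_{21}\neq0,
\end{equation}
with $\mu$ and the projector $\Pi$ holomorphic. Let $U_0$ be the disc concentric with $U$ of half the radius. We shall use Cauchy's estimates freely: if a holomorphic function is bounded by $B$ on $U$, its first two derivatives are bounded by $CB$ on a fixed neighbourhood of $\overline{U_0}$.

\subsection{Steep zeros and their centres}
Write the letters of $w\in W_n$ around a circle. A \emph{cut} $i\in\Z/n$ is a gap between consecutive letters, and $w^{(i)}$ is the rotation of $w$ starting there.

\begin{defn}
A point $\lambda\in U_0$ is a \emph{steep zero} of $w$ if $\tau_w(\lambda)=0$ and $|\tau_w'(\lambda)|\ge e^{(\gamma-3\eps)n}$. A cut $i$ is a \emph{centre} of $\lambda$ in $w$ if $\|A_{w^{(i)}}(\lambda)\|\ge e^{(\gamma-4\eps)n}$.
\end{defn}

The steep zeros depend only on $T_w$. Their centres depend on the word.

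\begin{lem}\label{centre}
Let $n$ be large, $t=\lfloor n/4\rfloor$, and let $\lambda$ be a steep zero of a tame word $w\in W_n$.
\begin{itemize}
\item[(i)] The zero $\lambda$ has a centre.
\item[(ii)] Let $v$ consist of the $t$ letters before a centre followed by the $t$ letters after it. Then $\lambda$ is within $e^{-2\gamma t}$ of a set of $e^{O(\eps n)}$ points of $U_0$ which depends only on $n$ and $v$.
\item[(iii)] Let $r\le t$, and let $s$ and $p$ consist of the $r$ letters before and after a centre. Let $\tilde\lambda\in U_0$ satisfy $|\tilde\lambda-\lambda|\le e^{-2\gamma t}$. Then $p$ belongs to a list of $e^{O(\eps n)}$ words which depends only on $n$, $s$ and $\tilde\lambda$. The same holds with $s$ and $p$ exchanged.
\end{itemize}
\end{lem}

\begin{proof}
(i) By the Leibniz rule and the cyclic invariance of the trace, $|\tau_w'(\lambda)|\le C\sum_i\|A_{w^{(i)}}(\lambda)\|$.

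For the other assertions let $i$ be a centre, and write $w^{(i)}=pys$ with $|p|=|s|=r$. We claim that
\begin{equation}\label{cancel}
\|A_s(\lambda)\|,\ \|A_p(\lambda)\|\ge e^{\gamma r-5\eps n},\qquad \|A_{sp}(\lambda)\|\le2e^{6\eps n}.
\end{equation}
Evaluate all matrices at $\lambda$ and put $X=A_pA_yA_s$. The lower bounds follow from $\|X\|\ge e^{(\gamma-4\eps)n}$ and tameness. Since $\Tr X=0$, we have $X^{-1}=-X$. Hence $A_sX=-A_{py}^{-1}$, while $A_p^{-1}X=A_{ys}$. Choose unit vectors $\eta_0,\eta$ with $X\eta_0=\|X\|\eta$. Then $\|A_s\eta\|$ and $\|A_p^{-1}\eta\|$ are at most $e^{-\gamma r+5\eps n}$. If $\zeta$ is a unit vector orthogonal to $\eta$, then $\|\zeta^*A_p\|=\|A_p^{-1}\eta\|$, because $\det A_p=1$. The identity $A_{sp}=(A_s\eta)(\eta^*A_p)+(A_s\zeta)(\zeta^*A_p)$ now gives \eqref{cancel}.

(ii) Take $r=t$, so that $v=sp$ and $\tau_w'=\Tr(A_v'A_y)+\Tr(A_vA_y')$. At $\lambda$, the second term is at most $Ce^{\gamma(n-2t)+7\eps n}$ in modulus, which is negligible compared with $|\tau_w'(\lambda)|$. Therefore the matrix function $f=e^{-2\gamma t}A_v$ satisfies, with $B=e^{7\eps n}$,
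$$
\|f(\lambda)\|\le Be^{-2\gamma t},\qquad \|f'(\lambda)\|\ge B^{-1},\qquad \sup_{U_0}\|f''\|\le B .
$$
Let $Z$ be the set of points of $U_0$ satisfying the first two inequalities. It depends only on $n$ and $v$. By Taylor's formula, two points of $Z$ at distance at most $B^{-2}$ are at distance at most $4B^2e^{-2\gamma t}$. So a maximal $e^{-2\gamma t}$-separated subset of $Z$ has $e^{O(\eps n)}$ elements.

(iii) Moving from $\lambda$ to $\tilde\lambda$ changes each of $A_s,A_p,A_{sp}$ by at most $Ce^{\eps n}$ in norm. All these matrices have norm at least $1$. So \eqref{cancel} holds at $\tilde\lambda$, with errors $O(\eps n)$ in the exponents. Let $\xi$ be the longer row of $A_s(\tilde\lambda)$, normalized. Then $\|\xi A_p(\tilde\lambda)\|\le e^{-\gamma r+O(\eps n)}$, and so
$$
\omega(p)\,\|\xi A_p(\tilde\lambda)\|\le e^{O(\eps n)} .
$$
By Lemma \ref{ld}(ii), only $e^{O(\eps n)}$ words $p\in W_r$ satisfy this. To recover $s$ from $p$, use columns.
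\end{proof}

\subsection{Existence of steep zeros}

\begin{prop}\label{exist}
For every $\theta>0$ there is $c>0$ such that, for large $n$, a random $w\in W_n$ has the following property with probability at least $1-e^{-cn}$: every arc of length $\theta n$ contains a centre of a steep zero of $w$.
\end{prop}

\begin{proof}
Let $h_v$ be the lower left entry of $A_v$, and put
$$
F_v=\frac{\tau_v}{h_v}=\frac{(A_v)_{11}}{(A_v)_{21}}+\frac{(A_v)_{22}}{(A_v)_{21}} .
$$
We create a simple zero with a long run of the letter $R$, and follow it while random letters are added.

\medskip\noindent
\textbf{Step 1.} By \eqref{seed}, as $j\to\infty$ the function $F_{R^ku^j}$ converges uniformly on $U$ to
$$
F(q)=\frac{q^k-1}{q-1}+q^k\frac{\Pi_{11}}{\Pi_{21}}+\frac{\Pi_{22}}{\Pi_{21}} .
$$
As $k\to\infty$, $F(e^{z/k})/k$ converges locally uniformly to $(e^z-1)/z$, which has a simple zero at $2\pi i$. We may therefore fix an even $k$ for which $F$ has a simple zero $\lambda_0\in U_0$. Put $a=F'(\lambda_0)$ and $b=\min(|a|/2,\operatorname{dist}(\lambda_0,\partial U_0))$.

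Call a word $v$ of length $\ell$ \emph{good} if there is a point $\lambda$ such that
\begin{itemize}
\item[(G1)] $\sup_U\|A_y\|\le e^{\gamma|y|+2\eps\ell}$ for every factor $y$ of $v$;
\item[(G2)] $\tau_v(\lambda)=0$ and $|h_v(\lambda)|\ge e^{(\gamma-2\eps)\ell}$;
\item[(G3)] $|\lambda-\lambda_0|+|F_v'(\lambda)-a|\le b-1/\ell$.
\end{itemize}
By \eqref{seed} and Hurwitz's theorem, $R^ku^j$ is good for all large $j$. If $w^{(i)}$ is good and $n$ is large, then $\lambda$ is a steep zero of $w$ with centre $i$, because $|\tau_w'(\lambda)|\ge|a|\,|h_{w^{(i)}}(\lambda)|/2$.

\medskip\noindent
\textbf{Step 2.} \emph{Let $v=ps$ be a good word of large even length $\ell$, with $|p|=|s|$. Let $y$ be a random word of a given length between $2\ell$ and $8\ell$. Then $\tilde v=pys$ is good with probability at least $1-e^{-c\tilde\ell}$, where $\tilde\ell=|\tilde v|$.}

We have $h_{\tilde v}=(e_2^{\mathsf T}A_p)A_y(A_se_1)$ and $\|e_2^{\mathsf T}A_p\|\,\|A_se_1\|\ge|h_v|$. By Lemma \ref{ld}, with the required probability $y$ is tame and
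$$
|h_{\tilde v}(\lambda)|\ge|h_v(\lambda)|\,e^{(\gamma-\eps)|y|}\ge2e^{(\gamma-2\eps)\tilde\ell}.
$$
Assume this. Then (G1) holds for $\tilde v$, since $4\eps\ell+\eps|y|\le2\eps\tilde\ell$.

Let $D_1$ be the disc of radius $e^{-\gamma\ell/4}$ about $\lambda$. By (G1) and Cauchy's estimates, $|h_v|$ and $|h_{\tilde v}|$ are at least half their values at $\lambda$ throughout $D_1$. As $v$ and $\tilde v$ share the prefix $p$, on $D_1$ we have
$$
\left|\frac{(A_v)_{11}}{h_v}-\frac{(A_{\tilde v})_{11}}{h_{\tilde v}}\right|
=\frac{|\det(A_se_1,A_{ys}e_1)|}{|h_vh_{\tilde v}|}\le4e^{-\gamma\ell+4\eps(\ell+\tilde\ell)}.
$$
The common suffix $s$ gives the same bound for the second summands of $F_v$ and $F_{\tilde v}$. Hence on $D_1$
$$
|F_{\tilde v}-F_v|\le e^{-0.9\gamma\ell},\qquad |F_v|\le4e^{4\eps\ell}.
$$
Let $D_2$ be the concentric disc of radius $e^{-3\gamma\ell/4}$. By Cauchy's estimates on $D_1$, both $F_v'$ and $F_{\tilde v}'$ differ from $F_v'(\lambda)$ by at most $e^{-\gamma\ell/5}$ on $D_2$. In particular $|F_v|\ge|a|e^{-3\gamma\ell/4}/4$ on $\partial D_2$. By Rouch\'e's theorem $F_{\tilde v}$ has a zero in $D_2$. This zero satisfies (G2). It satisfies (G3) because $e^{-3\gamma\ell/4}+e^{-\gamma\ell/5}\le1/\ell-1/\tilde\ell$.

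\medskip\noindent
\textbf{Step 3.} Keep the constant $c$ of Step 2. Fix a good word whose length $\ell_0$ is even, large enough for Step 2, and such that $\sum_{\ell\ge\ell_0}e^{-c\ell}\le\frac12$. For large $n$ put $\ell_j=3^j\ell_0$ for $j<\nu$ and $\ell_\nu=n$, where $3\ell_{\nu-1}\le n<9\ell_{\nu-1}$.

For $j<\nu$, let $w_{i,j}$ consist of the $\ell_j/2$ letters after the cut $i$, followed by the $\ell_j/2$ letters before it. Put $w_{i,\nu}=w^{(i)}$. Then $w_{i,j}$ arises from $w_{i,j-1}$ by inserting independent letters in the middle. Let $E_{i,j}$ be the event that $w_{i,j-1}$ is good and $w_{i,j}$ is not. It depends on an arc of $\ell_j$ letters around $i$, and by Step 2 its probability is at most $e^{-c\ell_j}$. Step 2 also shows that each $w_{i,j}$ is good with probability at least $\rho=2^{-\ell_0-1}$.

Fix $j_0$, and let $Z$ be the set of cuts $i$ such that $E_{i,j}$ occurs for some $j>j_0$. Suppose that $|Z|\ge\rho\theta n/2$. By the Vitali covering lemma, some of these events then occur on disjoint arcs of total length at least $\rho\theta n/8$. Events on disjoint arcs are independent. Summing over all such families of arcs gives
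$$
\Pr\big(|Z|\ge\rho\theta n/2\big)\le e^{-c\rho\theta n/16}\prod_{j_0<j\le\nu}\big(1+e^{-c\ell_j/2}\big)^n .
$$
This is exponentially small in $n$ if the constant $j_0$ is large enough.

In a given arc of length $\theta n$, the number of cuts $i$ with $w_{i,j_0}$ good has mean at least $\rho(\theta n-1)$. Changing one letter changes this number by at most $\ell_{j_0}$. By the bounded differences inequality, outside an exponentially small event it is at least $\rho\theta n/2$ for every such arc. When also $|Z|<\rho\theta n/2$, one of these cuts is outside $Z$, and for this cut $w^{(i)}$ is good.
\end{proof}

\subsection{Proof of Lemma \ref{split}}\label{pfsplit}
Let $\Cc_n$ be a large matching. Fix a large integer $N$, and put $Q=N^3+1$ and $\eps=1/(NQ)$. Discard the pairs $(w,w')$ in which one of the words is not tame, or in which $w$ fails the property of Proposition \ref{exist} with $\theta=1/(2Q)$. Both projections are injective, so at least half of the pairs remain when $n$ is large.

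\medskip\noindent
\textbf{Step 1.} We find zeros whose centres are close in both words. Fix a pair $(w,w')$. For $k=1,\dots,Q$ choose steep zeros $\lambda_k$ and $\mu_k$ of $w$, with centres $i_k$ and $j_k$ within $n/(4Q)$ of $kn/Q$ and $kn/Q+n/2$ respectively. They are also steep zeros of $w'$. By Lemma \ref{centre}(i) they have centres $i'_k$ and $j'_k$ in $w'$.

Divide the circle into $N$ equal arcs. Since $Q>N^3$, there are two indices for which the triples $(kn/Q,i'_k,j'_k)$ fall in the same triple of arcs. Rename these indices $1$ and $2$. Then
$$
\frac n{2Q}\le \operatorname{dist}(i_1,i_2)\le\frac{2n}N,\qquad \operatorname{dist}(i_1',i_2')\le\frac nN,
$$
and likewise with $j$ in place of $i$. We restrict to a set of at least $|\Cc_n|/(2n^8)$ pairs on which these eight cuts are constant.

\medskip\noindent
\textbf{Step 2.} Let $I_1,I_2,I_1',I_2'$ be the arcs of $2t$ letters centred at $i_1,j_1,i_1',j_1'$, where $t=\lfloor n/4\rfloor$. We claim that \emph{the restriction of $w'$ to $I_1'$ leaves only $e^{O(n/N)}$ possibilities for the restriction of $w$ to $I_1$}. The same argument will apply to $I_2'$ and $I_2$.

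After guessing $O(n/N)$ more letters of $w'$, we know the $2t$ letters around each of $i_1'$ and $i_2'$. By Lemma \ref{centre}(ii), applied to $w'$, we know $\lambda_1$ and $\lambda_2$ to within $e^{-2\gamma t}$, up to $e^{O(\eps n)}$ choices.

Choose the coordinate on the circle of $w$, reversing its direction if necessary, so that $i_1=0$ and $i_2=d$, where $d=\operatorname{dist}(i_1,i_2)$. Guess the $d$ letters of $w$ on $[0,d]$. Lemma \ref{centre}(iii) at the centre $0$ gives $w$ on $[-d,d]$. Suppose that $w$ is known on $[-r,r]$, with $d\le r<t$. The same lemma at the centre $d$ gives $w$ on $[d,d+r]$. At the centre $0$ it then gives $w$ on $[-r_1,r_1]$, where $r_1=\min(r+d,t)$.

After $O(Q)$ such steps $w$ is known on $I_1$. Each step involves $e^{O(\eps n)}$ choices, and $Q\eps=1/N$. The claim follows.

\medskip\noindent
\textbf{Step 3.} The arcs $I_1$ and $I_2$ cover all but $O(n/N)$ letters. So the restriction of $w'$ to $I_1'\cup I_2'$ leaves $e^{O(n/N)}$ possibilities for $w$. Since $w$ takes $2^{n-o(n)}$ values, we get $|I_1'\cup I_2'|\ge n-O(n/N)$, and hence $|I_1'\cap I_2'|=O(n/N)$.

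Rotate the words so that $w=xy$ and $w'=x'y'$, where $x$ and $x'$ are the restrictions to $I_1$ and $I_1'$. By Step 2, $x'$ determines $x$ up to $e^{O(n/N)}$ choices. Up to as many choices, $y'$ determines $w'$ on $I_2'$, hence $w$ on $I_2$, hence $y$. So each of the pairs $(x,x')$ and $(y,y')$ takes at most $2^{n/2+O(n/N)}$ values.

This holds for every large fixed $N$ and all large $n$, with absolute implied constants. Letting $N$ tend to infinity slowly enough with $n$, we obtain a split large matching. This proves Lemma \ref{split}, and completes the proof of Theorem \ref{main}. \qed

\section{Quadratic irrationals and closed $3$-braids}\label{secappl}

\subsection{Proof of Theorem \ref{quad}}
Let $w$ and $v$ be the periods of $x$ and $y$, of lengths $n$ and $n_1$. The periods of $-x$ and $\bar x$ are $\bar w$ and $w^*$. Hence $y\sim x$ if and only if $v\sim w$. The polynomial $\Pc_x$ has degree $2n$, so it determines $n$ and then $T_w$. Thus (i) follows from Theorem \ref{main}.

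For (ii), fix $\eps$ as in Section \ref{seczeros}. Discarding an exponentially small proportion of words, we may also assume that $w$ is tame and has a steep zero $\lambda$. We show that $n$ divides $n_1$.

The polynomial $\Pc_x$ is not a square in $\C(q^{1/2})$. Otherwise the two factors $T_w\pm\sqrt{\Pc_x}$ of $4q^n$ would be monomials, and $T_w$ would be $1+q^n$, although $T_w(1)>2$. The same holds for $\Pc_y$. So the hypothesis says that $\Pc_y/\Pc_x$ is a square in $\C(q)$.

For real $q>0$ one has $T_w(q)>1+q^n\ge2q^{n/2}$. Hence $A_w(q)$ has an eigenvalue $\nu_w(q)>1$, analytic in $q$. It is asymptotic to $q^{-n/2}$ at $0$ and to $q^{n/2}$ at $\infty$. Define $\nu_v$ in the same way. These two functions lie in the same quadratic extension of $\C(q^{1/2})$, have norm $1$, and are integral over $\C[q^{\pm1/2}]$. Therefore
$$
\nu+\nu^{-1}\in\C[q^{\pm1/2}]\qquad\text{for all }\ \nu=\nu_w^a\nu_v^b,\quad a,b\in\Z .
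$$
For $(a,b)=(n_1,-n)$ this Laurent polynomial tends to $2$ at $0$ and at $\infty$. It is then constant, so $\nu_w^{n_1}=\nu_v^n$.

Now choose $a,b$ with $an+bn_1=\gcd(n,n_1)=n/k$, and put $\sigma=\nu+\nu^{-1}$. Then $\nu^k=\nu_w$. So $\tau_w=P_k(\sigma)$, where $P_k$ is the Chebyshev polynomial defined by $P_k(z+z^{-1})=z^k+z^{-k}$. On $U$ this gives
$$
|\sigma|\le2(1+|\tau_w|)^{1/k}\le6e^{(\gamma+\eps)n/k}.
$$
The zeros of $P_k$ lie in $[-2,2]$, where $|P_k'|\le k^2$. Hence
$$
e^{(\gamma-3\eps)n}\le|\tau_w'(\lambda)|\le Cn^2e^{(\gamma+\eps)n/k},
$$
which forces $k=1$ for large $n$. So $n$ divides $n_1$. If $n_1<2n$, then $n_1=n$ and $T_v=T_w$, and Theorem \ref{main} gives $y\sim x$.

For the last assertion, apply (ii) to the longer of the two numbers. \qed

\subsection{Proof of Theorem \ref{jones}}
The reduced Burau representation with parameter $t=-q$ is given by $\psi(\sigma_1)=R_q$ and $\psi(\sigma_2)=qL_q^{-1}$. It satisfies $\psi(\Delta^2)=-q^3\Id$. At $q=1$ it identifies $B_3/\langle\Delta^2\rangle$ with $\PSL(2,\Z)$. If $\beta$ has exponent sum $e$, the Jones polynomial of its closure is, by \cite{Bir},
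$$
V_\beta=(-\sqrt t)^{e}\big(t+t^{-1}+\Tr\psi(\beta)\big).
$$
If $RL$ occurs $k$ times in $w$, then $T_w(1)\ge2^k$. So, outside an exponentially small proportion of words, $w$ satisfies Theorem \ref{main} and $T_w(1)>8(n+1)$.

Suppose that $V_{\beta'}=V_\beta$. Evaluating at $q=1$ shows that the image of $\beta'$ in $\PSL(2,\Z)$ is hyperbolic. We may thus take $\beta'=\Delta^{2d'}\beta_{w'}$. Let $e'$ be its exponent sum.

We first show that $e'=e$. Put $f=(-\sqrt t)^e\Tr\psi(\beta)$ and $g=(-\sqrt t)^{e'}\Tr\psi(\beta')$, viewed as Laurent polynomials in $q^{1/2}$. Palindromicity gives $f(q^{-1})=q^{-2e}f(q)$ and $g(q^{-1})=q^{-2e'}g(q)$. The moduli of the coefficients of $r=f-g$ add up to at most $4$, and
$$
(q^{-2e}-q^{-2e'})f(q)=r(q^{-1})-q^{-2e'}r(q).
$$
If $e\ne e'$, all coefficients of $f$ therefore have modulus at most $8$. This contradicts $T_w(1)>8(n+1)$.

Hence $e=e'$ and $\Tr\psi(\beta)=\Tr\psi(\beta')$. So $T_w=T_{w'}$, and $w\sim w'$. Up to conjugation and reversal, $\beta'$ is then $\Delta^{2k}\beta$ or $\Delta^{2k}\beta^{-1}$ for some $k\in\Z$. In the first case the exponent sums give $k=0$. In the second case they give $e=3k$, and comparing the traces at $q=1$ shows that $k$ is even. Then $\beta'$ is the Birman dual of $\beta$. \qed

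\subsection{Examples}

\begin{ex}
The numbers $\frac{3+\sqrt{15}}2$ and $3+\sqrt{15}$ have periods $R^3L^2$ and $R^6L$. Both have trace $8$ and discriminant $60$. The deformation separates them:
$$
T_{R^3L^2}=1+q+2q^2+2q^3+q^4+q^5,\qquad T_{R^6L}=1+q+q^2+\cdots+q^7 .
$$
\end{ex}

\begin{ex}\label{exc}
The trace of a word in any two matrices of $\SL(2)$ is invariant under reversal, see \cite{Hor}. So, for $6\mid n$ and $a,b\in W_{n/6}$, the words $aabbab$ and $babbaa$ have the same $q$-trace. Requiring that a given symmetry carry one word to the other imposes at least $n/6$ non-trivial equations on the letters of $a$ and $b$, when $n$ is large. Each equation involves at most two letters, and each letter occurs in at most six equations. Such a system holds with exponentially small probability, and there are only $4n$ symmetries. Hence Theorem \ref{main} has at least $(1-o(1))2^{n/3}$ exceptions for these $n$.
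\end{ex}

\end{document}
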